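\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Paying per Path, Not per Scale:\\ Constant-Approximate Universal Steiner Trees for Bounded Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanning tree is a $\rho$-approximate \emph{universal Steiner tree} (UST) if it connects every set of terminals to the root at cost at most $\rho$ times the optimum. Busch et al.\ (FOCS 2023) constructed $O(\pw^8\log n)$-approximate USTs for graphs of pathwidth $\pw$, and left open whether the ratio must grow with $n$ when the pathwidth is constant.

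We show that it need not. Every weighted graph of pathwidth $\pw$ has an $O(\pw^3\log(\pw+1))$-approximate UST. The construction is deterministic and allows any number of roots, and one tree achieves this ratio for all demands and all subadditive cost functions at once. With several roots, pathwidth is exactly the threshold: a minor-closed family has constant ratio if its pathwidth is bounded, and ratio $\Omega(\log n/(\log\log n)^2)$ otherwise. The proof replaces hierarchies of partitions by shortest path decompositions. We do not improve the bounds for general graphs.
\end{abstract}

\section{Introduction}

Suppose that a server must repeatedly reach a changing set of clients over a network that is built only once. If the network is a tree, then each vertex needs to store just one next hop, whoever the clients turn out to be. Jia et al.~\cite{JLNRS05} proposed the following measure of what this rigidity costs.

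\begin{definition}[$\rho$-Approximate Universal Steiner Tree]
Let $G=(V,E,w)$ be a weighted graph with root $r$. For $r\in S\subseteq V$, let $\OPT_S$ be the least weight of a connected subgraph containing $S$. A spanning tree $T$ of $G$ is a $\rho$-approximate UST if, for each such $S$, the smallest subtree of $T$ containing $S$ has weight at most $\rho\cdot\OPT_S$.
\end{definition}

For general graphs, ratio $2^{O(\sqrt{\log n})}$ was obtained in~\cite{BDRRS12}, and ratio $O(\log^7 n)$ by Busch, Chen, Filtser, Hathcock, Hershkowitz and Rajaraman~\cite{BCFHHR23}. Ratio $\Omega(\log n)$ is necessary~\cite{JLNRS05}. For pathwidth $\pw$, the bound of~\cite{BCFHHR23} is $O(\pw^8\log n)$. In the easier setting where the tree may use any edge of the metric completion, Filtser~\cite{Fil24} obtained $O(\pw\log n)$.

These two pathwidth bounds contain $\log n$ for the same reason. Both come from a hierarchy of sparse partitions, and the analysis pays for the optimum once at each distance scale. Better partitions cannot remove that factor from the analysis. The concluding section of~\cite{BCFHHR23} points out that no super-constant lower bound is known for constant pathwidth.
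\begin{quote}\emph{Our main result is that no such lower bound exists: graphs of constant pathwidth have constant-approximate USTs.}\end{quote}

The central problem left by~\cite{BCFHHR23} is the gap for general graphs. We make no progress on that problem here. Table~\ref{tab} lists what we do prove.

\begin{table}[h]\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}\hline
\textbf{Family} & \textbf{Earlier bound} & \textbf{This paper} & \textbf{Ref.}\\\hline
Pathwidth $\pw$ & $O(\pw^8\log n)$ \cite{BCFHHR23} & $O(\pw^3\log(\pw+1))$ & Cor.~\ref{cor:pw}\\\hline
SPD depth $k$ & $O(\log^7 n)$ \cite{BCFHHR23} & $O(k^3\log 2k)$ & Thm.~\ref{thm:main}\\\hline
Trees with several roots & -- & $\Omega(\log n/(\log\log n)^2)$ & Thm.~\ref{thm:lower}\\\hline
\end{tabular}
\caption{Approximation ratios. The new upper bounds hold for every root set, and simultaneously for all demands and aggregation functions.}\label{tab}
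\end{table}

\subsection{Universal Forests via Shortest Path Decompositions}

We prove the upper bound in a more general model, with several servers and with economies of scale.

Fix a nonempty set $R\subseteq V$ of roots. A \emph{rooted forest} gives each vertex outside $R$ a neighbor as its \emph{next hop}, in such a way that following next hops always leads to $R$. The resulting path from $x$ to $R$ is the \emph{route} of $x$.

Given demands $m:V\to\mathbb R_{\ge0}$, a \emph{routing} sends $m(x)$ units from each $x$ along some path to $R$. The \emph{load} $\lambda(e)$ is the total amount sent over the edge $e$. An \emph{aggregation function} is a nondecreasing subadditive function $f:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ with $f(0)=0$. The cost of a routing is $\sum_e w(e)f(\lambda(e))$.

\begin{definition}[$\rho$-Universal Forest]
A rooted forest is $\rho$-universal if, for all demands and all aggregation functions, sending the demands along its routes costs at most $\rho$ times as much as any routing.
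\end{definition}

The \emph{Steiner cost} is the case $f(t)=1$ for all $t>0$. Thus a $\rho$-universal forest with one root is a $\rho$-approximate UST. Other choices of $f$ give shortest path trees, rent-or-buy and buy-at-bulk.

Our bound depends only on the following parameter, introduced by Abraham, Filtser, Gupta and Neiman~\cite{AFGN22}.

\begin{definition}[Shortest Path Decomposition]\label{def:spd}
A shortest path decomposition (SPD) of depth $k$ is a partition $V=P_1\sqcup\dots\sqcup P_k$ with the following property. Let $G_j=G[P_j\cup\dots\cup P_k]$. For each $j$ and each component $K$ of $G_j$, the vertices of $K$ in $P_j$ are exactly those of a path $Q_K$ that is a shortest path in $K$.
\end{definition}

\begin{theorem}\label{thm:main}
Given a connected weighted graph, an SPD of depth $k$ and a root set, one can compute an $O(k^3\log 2k)$-universal forest in deterministic polynomial time.
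\end{theorem}

\begin{corollary}\label{cor:pw}
Every connected weighted graph of pathwidth $\pw$ has an $O(\pw^3\log(\pw+1))$-universal forest for every root set. In particular, it has a UST with this ratio. The forest can be computed in polynomial time from a path decomposition of width $\pw$.
\end{corollary}

The dependence on $\pw$ is optimal up to its exponent. The diamond graph of order $t$ has pathwidth at most $t+1$, and it forces ratio $\Omega(t)$ even for online Steiner tree~\cite{IW91}. Diamond graphs are series-parallel, so this classical example also shows that Corollary~\ref{cor:pw} has no analogue for treewidth.

\subsection{Pathwidth Is the Threshold}

When several roots are allowed, Corollary~\ref{cor:pw} covers every minor-closed family for which a constant ratio is possible. The obstruction is already present in trees.

\begin{theorem}\label{thm:lower}
For every integer $\rho\ge2$ there is a weighted tree with $2^{O(\rho\log^2\rho)}$ vertices and a root set such that every rooted forest exceeds the optimal Steiner cost of some terminal set by a factor of at least $\rho/4$.
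\end{theorem}

For a graph family $\mathcal G$, let $\rho_{\mathcal G}(n)$ be the least $\rho$ such that every connected member with at most $n$ vertices has a $\rho$-universal forest, for all weights and all root sets.

\begin{corollary}\label{cor:dich}
Let $\mathcal G$ be minor-closed. If $\mathcal G$ has bounded pathwidth, then $\rho_{\mathcal G}(n)=O(1)$. Otherwise $\rho_{\mathcal G}(n)=\Omega(\log n/(\log\log n)^2)$. The same holds if only the Steiner cost is considered.
\end{corollary}

\subsection{Additional Related Work}

\paragraph{Online and oblivious network design.}
A UST gives an oblivious algorithm for Steiner tree, and hence an online one. Corollary~\ref{cor:pw} therefore gives deterministic constant-competitive algorithms for both problems on a known graph of bounded pathwidth. For general graphs, Gupta, Hajiaghayi and R\"acke~\cite{GHR06} gave $O(\log^2 n)$-competitive oblivious routings, whose paths need not form a tree. Goel and Estrin~\cite{GE05} and Goel and Post~\cite{GP12} constructed one tree that is good for all concave cost functions when the demands are known.

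\paragraph{Embeddings and decompositions.}
Lee and Sidiropoulos~\cite{LS13} embedded graphs of bounded pathwidth into random trees with constant expected distortion. Such an embedding serves each fixed terminal set in expectation, but it does not give one tree for all sets. SPDs were used for embeddings into normed spaces in~\cite{AFGN22}, and for sparse partitions in~\cite{Fil24}. Our lower bound resembles the high-degree trees with which~\cite{Fil24} rules out good strong sparse partitions.

\paragraph{Earlier uses of our ingredients.}
Connecting a path to a root through a few of its vertices is the idea behind shallow-light trees~\cite{KRY95}, and behind portals on shortest path separators~\cite{Tho04}. Making protected paths cheaper than other edges is a device of the petal decomposition~\cite{AN19}. Hajiaghayi's recent construction of low-stretch spanning trees~\cite{Haj26} also protects a shortest path in each recursive call, and measures each vertex by its distance from that path. Those constructions bound average stretch, while we must bound the cost of every terminal set.

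\section{Overview of Challenges and Intuition}

We build the forest in $k$ rounds. Let $B_j$ be the set of vertices attached before round $j$. Round $j$ attaches the paths $Q_K$ of level $j$, using some additional paths to $B_j$ that we call \emph{connectors}.

The plan is to pay for the optimum once per round, regardless of the number of scales. A terminal at distance $h$ from $B_j$ forces the optimum to spend about $h$ in its vicinity. It therefore suffices to show that all terminals in this vicinity together use round-$j$ edges of total length $\mathrm{poly}(k)\cdot h$. There are two difficulties.

\paragraph{Routes can drift.}
A route should enter $B_j$ within distance $\mathrm{poly}(k)\cdot h$, and this must hold for all $j$ at once. If each vertex heads for the nearest attached vertex, then each later round may carry it away from $B_j$ by a constant factor. Over $k$ rounds the loss is exponential.

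We instead raise the price per unit length by $1/k$ in each round, and let connectors descend a potential defined by these prices. A long stretch on newer edges then costs more than a short trip to the older ones. Actual routes may lose up to half of the latest price increase. Crucially, these losses are never recorded in the potential. It stays exactly Lipschitz, so later rounds cannot exploit an earlier error.

\paragraph{Connectors can pile up.}
The permitted loss lets us space connectors of length $\ell$ at distance about $\ell/k$ along $Q_K$. This does not suffice by itself. Connectors from arbitrarily many scales could all end near one terminal, which would bring back the factor $\log n$.

Here we use that $Q_K$ is a shortest path. If a very long connector ends near a much shorter one, then walking along $Q_K$ to the shorter one is almost as good. We delete every connector that is redundant in this way. Only $O(\log 2k)$ scales of long connectors then survive near any point.

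\section{Notation, Conventions and Preliminaries}

Graphs are finite, undirected and connected, and edge weights are positive. We write $d$ for distance in $G$ and $d_K$ for distance in a subgraph $K$, so $d\le d_K$. A function $\phi$ on $V$ is \emph{$p$-Lipschitz} if $|\phi(x)-\phi(y)|\le p\,d(x,y)$ for all $x,y$. For $X\subseteq V$ we write $m(X)=\sum_{x\in X}m(x)$.

Since $Q_K$ is a shortest path in $K$, the distance along $Q_K$ between two of its vertices equals their $d_K$-distance. We will often use the following consequence.
\begin{equation}\label{eq:line}
\text{The vertices $u\in Q_K$ with $d_K(v,u)\le D$ lie on a subpath of $Q_K$ of length at most $2D$.}
\end{equation}

A \emph{path decomposition} of $G$ is a sequence of vertex sets, called bags, such that every edge lies in a bag and the bags containing any given vertex form a nonempty interval. The \emph{pathwidth} is the least possible size of the largest bag, minus one.

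\begin{lemma}[\cite{AFGN22}]\label{lem:pwspd}
A path decomposition with bags of size at most $\pw+1$ yields, in polynomial time, an SPD of depth at most $\pw+1$.
\end{lemma}
\begin{proof}
Restrict the bags to a component $K$. Let $Q_K$ be a shortest path in $K$ from a vertex of the first nonempty bag to a vertex of the last one. This path meets every nonempty bag. Deleting it shrinks each of them, and we recurse on the remaining components.
\end{proof}

\section{Building the Forest}\label{sec:build}

Fix an SPD of depth $k$. Define the prices
\[
p_j=1+\frac jk\quad(0\le j\le k),\qquad \bar p_j=p_j-\frac1{2k}\quad(1\le j\le k).
\]
All prices lie in $[1,2]$, and $\bar p_j$ is halfway between $p_{j-1}$ and $p_j$. We construct sets $R=B_1\subseteq B_2\subseteq\dots\subseteq B_{k+1}=V$ with $P_j\subseteq B_{j+1}$. In particular, every vertex outside $B_j$ lies in $G_j$. Algorithm~\ref{alg} gives the outline, and the next three subsections define its steps.

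\begin{algorithm}[h]
\caption{\texttt{Universal-Forest}}\label{alg}
\DontPrintSemicolon
Set $B_1=R$ and $\phi_0(x)=d(x,R)$.\;
\For{$j=1,\dots,k$}{
Compute the potential $\phi_j$ by \eqref{eq:phi}, and its descent paths $\gamma_j$.\;
For each component $K$ of $G_j$, select the origins $O_K\subseteq Q_K\setminus B_j$.\;
Let $F_j$ be the union of the paths $Q_K$ and the connectors $\gamma_j(a)$, $a\in O_K$, over all $K$.\;
Set $B_{j+1}=B_j\cup V(F_j)$.\;
Give each $x\in B_{j+1}\setminus B_j$ a next hop in $F_j$, on a path attaining \eqref{eq:c}.\;
}
\Return the next hops.\;
\end{algorithm}

\subsection{Potentials and Descent Paths}

Let $\phi_0(x)=d(x,R)$. For $j\ge1$, define
\begin{equation}\label{eq:phi}
\phi_j(x)=\min_{y\in B_j}\bigl\{\phi_{j-1}(y)+p_j\,d(x,y)\bigr\}.
\end{equation}

\begin{lemma}\label{lem:phi}
For $1\le j\le k$ the following hold.
\begin{enumerate}
\item The function $\phi_j$ is $p_j$-Lipschitz, and $\phi_i=\phi_{j-1}$ on $B_j$ for all $i\ge j-1$.
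\item Each $x\notin B_j$ has a \emph{descent path} $\gamma_j(x)$ to $B_j$, which meets $B_j$ only in its last vertex. Across each edge $e$ of this path, $\phi_j$ drops by exactly $p_jw(e)$. If $y\notin B_j$ lies on $\gamma_j(x)$, then $\gamma_j(y)$ is the part of $\gamma_j(x)$ from $y$ onward.
\item The length $\ell_j(x)$ of $\gamma_j(x)$ satisfies $\ell_j(x)\le k\,(\phi_j(x)-\phi_{j-1}(x))$.
\end{enumerate}
\end{lemma}
\begin{proof}
A minimum of $p_j$-Lipschitz functions is $p_j$-Lipschitz, and $\phi_0$ is $p_0$-Lipschitz. Since $p_{j-1}<p_j$, the minimum in \eqref{eq:phi} for $x\in B_j$ is attained at $y=x$. The sets $B_j$ are nested, so the first claim follows.

For $x\notin B_j$, let $y$ attain the minimum in \eqref{eq:phi}, and let $xx'$ be the first edge of a shortest path from $x$ to $y$. Then $\phi_j(x')\le\phi_j(x)-p_jw(xx')$, and equality holds because $\phi_j$ is $p_j$-Lipschitz. Let $x$ point to $x'$. The potential strictly decreases along pointers, so following them leads to $B_j$. This defines $\gamma_j(x)$.

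If $\gamma_j(x)$ ends at $z$, then $\phi_j(x)=\phi_{j-1}(z)+p_j\ell_j(x)$, while $\phi_{j-1}(x)\le\phi_{j-1}(z)+p_{j-1}\ell_j(x)$. Subtracting gives the last claim.
\end{proof}

\subsection{Selecting the Origins}

Fix $j$ and a component $K$ of $G_j$. For $a\in Q_K\setminus B_j$ and $u\in Q_K$, put
\[
g_a(u)=\phi_j(a)-\frac{\ell_j(a)}{4k}+\bar p_j\,d_K(u,a).
\]
This will be an upper bound on what $u$ pays to reach $B_j$ by way of $a$. We select the origins in two steps.

\begin{itemize}
\item \textbf{Spacing.} Scan the vertices of $Q_K\setminus B_j$ in nonincreasing order of $\ell_j$. Make $u$ a \emph{candidate} unless some earlier candidate $a$ has $d_K(u,a)\le\ell_j(a)/(16k)$.
\item \textbf{Pruning.} A candidate $b$ \emph{dominates} a different candidate $a$ if $g_b(a)\le g_a(a)$. The set $O_K$ of \emph{origins} consists of the candidates that no candidate dominates.
\end{itemize}
The descent path of an origin is called its \emph{connector}.

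\begin{lemma}\label{lem:origins}
Distinct origins $a,b\in O_K$ satisfy
\begin{equation}\label{eq:sep}
d_K(a,b)>\frac{\max\{\ell_j(a),\ell_j(b)\}}{16k}\qquad\text{and}\qquad g_b(a)>g_a(a).
\end{equation}
For every $u\in Q_K\setminus B_j$ there is an origin $a\in O_K$ with $g_a(u)\le\phi_j(u)$.
\end{lemma}
\begin{proof}
The two inequalities in \eqref{eq:sep} come directly from the two steps. Given $u$, some candidate $a$, possibly $u$ itself, has $d_K(u,a)\le\ell_j(a)/(16k)$. Hence
\[
g_a(u)\le\phi_j(u)+(p_j+\bar p_j)\,d_K(u,a)-\frac{\ell_j(a)}{4k}\le\phi_j(u).
\]
Suppose that $b$ dominates $a$. Then $g_b(u)\le g_b(a)+\bar p_jd_K(u,a)\le g_a(u)$, so we may replace $a$ by $b$. Also $g_b(b)<g_b(a)\le g_a(a)$. Repeated replacement therefore ends at an origin.
\end{proof}

\subsection{Attaching the New Vertices}

Let $F_j$ be the union of all paths $Q_K$ and all connectors of round $j$, and let $B_{j+1}=B_j\cup V(F_j)$. For $x\in B_{j+1}\setminus B_j$, define
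\begin{equation}\label{eq:c}
c_j(x)=\min_{\sigma}\bigl\{\phi_{j-1}(z)+\bar p_j\,w(\sigma)\bigr\}.
\end{equation}
Here $\sigma$ ranges over the paths in $F_j$ that start at $x$ and meet $B_j$ only in their last vertex $z$. The next lemma shows that such paths exist. The next hop of $x$ is the second vertex of a minimizing path. Following next hops from $x$ then traces a minimizing path, as in any shortest path forest.

The edges from the vertices of $B_{j+1}\setminus B_j$ to their next hops are the \emph{round-$j$ edges}.

\begin{lemma}\label{lem:descent}
Every $x\in B_{j+1}\setminus B_j$ satisfies $c_j(x)\le\phi_j(x)$.
\end{lemma}
\begin{proof}
It suffices to find any walk in $F_j$ from $x$ to $B_j$ whose value in \eqref{eq:c} is at most $\phi_j(x)$. Indeed, $\phi_{j-1}$ is $p_{j-1}$-Lipschitz and $p_{j-1}<\bar p_j$, so stopping the walk at its first vertex in $B_j$ does not increase its value. Neither does deleting cycles.

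If $x$ lies on a connector, then $\gamma_j(x)$ is contained in $F_j$, and its value is $\phi_j(x)-\ell_j(x)/(2k)$. Otherwise $x$ lies on some $Q_K$. Take an origin $a$ with $g_a(x)\le\phi_j(x)$, walk along $Q_K$ to $a$, and follow $\gamma_j(a)$. The value of this walk is
\[
\bar p_j\,d_K(x,a)+\phi_j(a)-\frac{\ell_j(a)}{2k}\le g_a(x)\le\phi_j(x).\qedhere
\]
\end{proof}

After round $k$ every vertex outside $R$ has a next hop, and we have a rooted forest. Every step of the construction takes deterministic polynomial time.

\section{Analysis of the Forest}\label{sec:analysis}

Write $h_j(x)=d(x,B_j)$. For $x\notin B_j$, let $\sigma_j(x)$ be the part of the route of $x$ up to its first vertex in $B_j$. A route never leaves $B_j$ after entering it. Thus $\sigma_j(x)$ contains all the round-$j$ edges of the route of $x$, and routes that start in $B_j$ contain none.

\subsection{Routes Enter Every $B_j$ Quickly}

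\begin{lemma}\label{lem:short}
If $x\notin B_j$, then $w(\sigma_j(x))\le 8k\,h_j(x)$. Moreover, $\ell_j(y)\le 8k\,h_j(x)$ for every vertex $y\notin B_j$ of $\sigma_j(x)$.
\end{lemma}
\begin{proof}
Put $\psi=\phi_k$ and $h=h_j(x)$. Let $\sigma_j(x)$ have length $s$ and last vertex $z$.

The path $\sigma_j(x)$ splits into pieces, each running from a vertex $x'\in B_{i+1}\setminus B_i$ to the first subsequent vertex $z'\in B_i$, for some $i\ge j$. By Lemma~\ref{lem:phi}, $\phi_i(x')=\psi(x')$ and $\phi_{i-1}(z')=\psi(z')$. By Lemma~\ref{lem:descent}, the length of the piece is then at most $(\psi(x')-\psi(z'))/\bar p_i$. Since $\bar p_i\ge\bar p_j$, summing over the pieces gives
\begin{equation}\label{eq:drop}
\psi(z)\le\psi(x)-\bar p_j\,s.
\end{equation}
The functions $\psi$ and $\phi_{j-1}$ are $2$-Lipschitz and agree on $B_j$. Hence
\begin{equation}\label{eq:gap}
\psi(x)-\phi_{j-1}(x)\le4h.
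\end{equation}
We also have $\phi_{j-1}(x)\le\phi_{j-1}(z)+p_{j-1}s=\psi(z)+p_{j-1}s$. Together with \eqref{eq:drop} and \eqref{eq:gap}, this gives $(\bar p_j-p_{j-1})s\le4h$, that is, $s\le8kh$.

Now let $y$ lie at distance $s'\le s$ before $z$ along $\sigma_j(x)$. By the Lipschitz bounds and \eqref{eq:drop},
\[
\phi_j(y)\le\psi(z)+p_js'\le\psi(x)-\bar p_js+p_js',\qquad
\phi_{j-1}(y)\ge\phi_{j-1}(x)-p_{j-1}(s-s').
\]
Subtracting and using \eqref{eq:gap}, we get
\[
\phi_j(y)-\phi_{j-1}(y)\le4h-\frac s{2k}+\frac{s'}k\le4h+\frac s{2k}\le8h.
\]
The third part of Lemma~\ref{lem:phi} now gives $\ell_j(y)\le8kh$.
\end{proof}

\subsection{Each Round Is Locally Light}

\begin{lemma}\label{lem:connectors}
Let $K$ be a component of $G_j$, let $v\in K$ and let $D>0$. Call a vertex $y\in K\setminus B_j$ \emph{near} if $d_K(v,y)\le D$ and $\ell_j(y)\le D$. Let $A$ be the set of origins in $O_K$ whose connectors contain a near vertex. Then
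\[
\sum_{a\in A}\min\{\ell_j(a),D\}=O(k\log 2k)\cdot D.
\]
\end{lemma}
\begin{proof}
We drop the subscript from $\ell_j$. For $a\in A$, fix a near vertex $y_a$ on its connector. The part of the connector from $a$ to $y_a$ avoids $B_j$, so it lies in $K$. Therefore
\begin{equation}\label{eq:loc}
d_K(a,v)\le\ell(a)+D.
\end{equation}

First consider the \emph{short} origins, those with $\ell(a)\le D$. By \eqref{eq:line} and \eqref{eq:loc}, they lie on a subpath of $Q_K$ of length at most $4D$. List them in their order along $Q_K$. By \eqref{eq:sep}, each $a$ other than the first is at distance more than $\ell(a)/(16k)$ from its predecessor. Their lengths thus sum to at most $(64k+1)D$.

It remains to count the \emph{long} origins, those with $\ell(a)>D$. Let $b$ be one that minimizes $\ell$, and let $a$ be any other. We claim that $\ell(a)<56k\,\ell(b)$. Since $D<\ell(b)$, inequality \eqref{eq:loc} gives
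\[
d_K(a,b)\le\ell(a)+3\ell(b)\qquad\text{and}\qquad d_K(b,y_a)\le3\ell(b).
\]
The second bound implies $\phi_j(b)\le\phi_j(y_a)+6\ell(b)$. Hence
\[
g_b(a)\le\phi_j(b)+\bar p_j\,d_K(a,b)\le\phi_j(y_a)+\bar p_j\,\ell(a)+12\ell(b).
\]
On the other hand, $\phi_j(a)=\phi_j(y_a)+p_j(\ell(a)-\ell(y_a))$ and $\ell(y_a)\le D<\ell(b)$. Hence
\[
g_a(a)=\phi_j(a)-\frac{\ell(a)}{4k}\ge\phi_j(y_a)+\bar p_j\,\ell(a)+\frac{\ell(a)}{4k}-2\ell(b).
\]
By \eqref{eq:sep} we have $g_b(a)>g_a(a)$. So $\ell(a)/(4k)<14\ell(b)$, which proves the claim.

The long origins therefore fall into at most $1+\log_2(56k)$ classes of the form $L\le\ell(a)<2L$, where $L>D$. By \eqref{eq:line} and \eqref{eq:loc}, one class lies on a subpath of $Q_K$ of length at most $6L$. By \eqref{eq:sep}, its members are more than $L/(16k)$ apart. Each class thus has at most $96k+1$ members, and each member contributes $D$ to the sum.
\end{proof}

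\begin{lemma}\label{lem:local}
There is a number $\Gamma=O(k^2\log 2k)$ such that the following holds for all $j$, all $v\in V$ and all $h>0$. Let
\[
X=\{x\in V:\ h\le h_j(x)<2h\ \text{ and }\ d(v,x)<h/2\}.
\]
Then the round-$j$ edges that lie on at least one route from $X$ have total weight at most $\Gamma h$.
\end{lemma}
\begin{proof}
Assume that $X$ is nonempty, and put $D=17kh$. For $x\in X$, a shortest path from $v$ to $x$ avoids $B_j$. So does $\sigma_j(x)$, except for its last vertex. Apart from that vertex, both paths therefore lie in the component $K$ of $G_j$ that contains $v$. By Lemma~\ref{lem:short}, the two paths have total length at most $D$, and every vertex of $\sigma_j(x)$ outside $B_j$ is near in the sense of Lemma~\ref{lem:connectors}.

Let $e$ be a round-$j$ edge of $\sigma_j(x)$. It belongs to $F_j$ and has an endpoint in $K\setminus B_j$. It is therefore an edge of $Q_K$ or of the connector of an origin in $O_K$.

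If $e$ is an edge of $Q_K$, then both of its endpoints are within $d_K$-distance $D$ of $v$. By \eqref{eq:line}, all such edges together weigh at most $2D$.

Suppose that $e$ lies on the connector of $a$. The endpoint of $e$ that comes first on the connector is outside $B_j$, so it is near. Thus $a\in A$, and $e$ lies within the final $\min\{\ell_j(a),D\}$ units of the connector. By Lemma~\ref{lem:connectors}, all such edges together weigh $O(k\log2k)\cdot D$.
\end{proof}

\subsection{Charging to an Optimal Routing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix demands $m$, an aggregation function $f$, and an arbitrary routing with loads $\lambda$. Put $C(e')=w(e')f(\lambda(e'))$, so that this routing costs $C^*=\sum_{e'}C(e')$. We show that the round-$j$ edges of our forest cost at most $12\Gamma C^*$. Summing over the $k$ rounds then proves the theorem.

Let $e$ be a round-$j$ edge, and let $h$ be an integer power of two. Let $X_{e,h}$ be the set of vertices $x$ whose routes use $e$ and which satisfy $h\le h_j(x)<2h$. These sets partition the vertices whose routes use $e$. By subadditivity, the round-$j$ edges cost at most
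\begin{equation}\label{eq:cost}
\sum_h\sum_e w(e)\,f\bigl(m(X_{e,h})\bigr).
\end{equation}

Fix a nonempty set $X=X_{e,h}$, and put $u(v)=\min\{d(v,X),h/2\}$. Then $u=0$ on $X$. Since $R\subseteq B_j$, we also have $u=h/2$ on $R$. For every $t\in[0,h/2)$, the edges leaving the set $\{v:u(v)\le t\}$ thus carry total load at least $m(X)$. As $f$ is nondecreasing and subadditive, the values $f(\lambda(e'))$ on these edges sum to at least $f(m(X))$. Integrating over $t$ gives
\[
\frac h2\,f(m(X))\le\sum_{e'=vv'}|u(v)-u(v')|\,f(\lambda(e'))
\le\sum_{e'}C(e')\sum_{v\in e'}\mathbf 1\bigl[d(v,X)<h/2\bigr].
\]
The second inequality holds because $u$ is $1$-Lipschitz, and equals $h/2$ at every vertex with $d(v,X)\ge h/2$.

Substituting into \eqref{eq:cost} and changing the order of summation, we obtain the bound
\[
\sum_{e'}C(e')\sum_{v\in e'}\ \sum_h\ \frac2h\sum_{e:\ d(v,X_{e,h})<h/2}w(e).
\]
By Lemma~\ref{lem:local}, the innermost sum is at most $\Gamma h$. It is empty unless $h/2<h_j(v)<5h/2$, and for a given $v$ at most three powers of two satisfy this condition. Each edge $e'$ has two endpoints, so the total is at most $2\cdot3\cdot2\Gamma\,C^*=12\Gamma C^*$.
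\end{proof}

\section{A Lower Bound for Trees with Several Roots}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t=\lceil\rho\ln\rho\rceil$. Take the complete $\rho$-ary tree of depth $t+1$, and let its leaves be the roots. It has $2^{O(\rho\log^2\rho)}$ vertices. Define
\[
H_i=(1-1/\rho)^i\quad(0\le i\le t),\qquad H_{t+1}=0.
\]
An edge between depths $i$ and $i+1$ has weight $H_i-H_{i+1}$, which is $H_i/\rho$ when $i<t$. A vertex at depth $i$ is then at distance exactly $H_i$ from the set of leaves. Consider any rooted forest.

Suppose first that some vertex $v$ at depth $i<t$ is not the next hop of any of its children. Take its $\rho$ children as the terminals. The route of each child stays in the subtree below that child. These routes are edge-disjoint, so they cost $\rho H_{i+1}\ge\rho H_i/2$. The edges from $v$ to its children, together with one path from a child down to a leaf, form a solution of cost $H_i+H_{i+1}\le2H_i$. The ratio is at least $\rho/4$.

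Otherwise, every vertex at depth less than $t$ is the next hop of one of its children. Starting from the top vertex and repeatedly moving to such a child, we reach a vertex $x$ at depth $t$ whose route passes through the top. This route has length at least $H_0=1$. The optimum for the single terminal $x$ is $H_t\le e^{-t/\rho}\le1/\rho$, so the ratio is at least $\rho$.
\end{proof}

Merging the leaves into a single root does not change any of these costs. The same lower bound therefore holds for ordinary USTs in \emph{apex forests}, the graphs that become forests when one vertex is deleted.

\section{Combining the Bounds}

\begin{proof}[Proof of Corollary~\ref{cor:pw}]
Apply Theorem~\ref{thm:main} to the SPD given by Lemma~\ref{lem:pwspd}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
If the pathwidth is bounded, apply Corollary~\ref{cor:pw}. Robertson and Seymour~\cite{RS83} proved that the graphs excluding any fixed forest as a minor have bounded pathwidth. A minor-closed family of unbounded pathwidth therefore contains every tree. Theorem~\ref{thm:lower} then applies with some $\rho=\Omega(\log n/(\log\log n)^2)$.
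\end{proof}

Theorem~\ref{thm:main} is not limited to bounded pathwidth. For each fixed graph $H$, every weighted $H$-minor-free graph has an SPD of depth $O_H(\log n)$~\cite{AG06,AFGN22}. Such graphs therefore have a single spanning tree that is $O_H(\log^3 n\log\log n)$-competitive for all demands and all aggregation functions.

\section{Conclusion and Future Directions}

We have shown that the ratio of a universal Steiner tree can be bounded by the depth of a shortest path decomposition, with no dependence on the number of vertices or distance scales. This gives constant ratio for constant pathwidth. With several roots, it identifies the minor-closed families that have constant ratio. Three questions remain.

\begin{enumerate}
\item \textbf{General Graphs.} Can spanning trees match the $O(\log^2 n)$ ratio that~\cite{GHR06} achieves in metric spaces? Our method gives nothing useful here, since general graphs need not have shallow SPDs.
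\item \textbf{Dependence on the Depth.} We lose one factor of $k$ for the number of rounds, one for the drift of routes, and a factor of $k\log 2k$ for the density of connectors. A bound of $O(k)$ would be tight. It would also give optimal $O_H(\log n)$-approximate USTs for all $H$-minor-free graphs.
\item \textbf{One Root.} With a single root, bounded pathwidth is sufficient for a constant ratio. It is not necessary, since a tree is its own UST. Excluding an apex forest is necessary for a minor-closed family. Is it also sufficient?
\end{enumerate}

\begin{thebibliography}{99}\small

\bibitem{AFGN22} I.~Abraham, A.~Filtser, A.~Gupta and O.~Neiman. Metric embedding via shortest path decompositions. \emph{SIAM J. Comput.} 51(2), 2022.

\bibitem{AG06} I.~Abraham and C.~Gavoille. Object location using path separators. \emph{PODC}, 2006.

\bibitem{AN19} I.~Abraham and O.~Neiman. Using petal-decompositions to build a low stretch spanning tree. \emph{SIAM J. Comput.} 48(2), 2019.

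\bibitem{BCFHHR23} C.~Busch, D.~Q.~Chen, A.~Filtser, D.~Hathcock, D~E.~Hershkowitz and R.~Rajaraman. One tree to rule them all: poly-logarithmic universal Steiner tree. \emph{FOCS}, 2023. arXiv:2308.01199.

\bibitem{BDRRS12} C.~Busch, C.~Dutta, J.~Radhakrishnan, R.~Rajaraman and S.~Srinivasagopalan. Split and join: strong partitions and universal Steiner trees for graphs. \emph{FOCS}, 2012. arXiv:1111.4766.

\bibitem{Fil24} A.~Filtser. Scattering and sparse partitions, and their applications. \emph{ACM Trans. Algorithms} 20(4), 2024. arXiv:2001.04447.

\bibitem{GE05} A.~Goel and D.~Estrin. Simultaneous optimization for concave costs: single sink aggregation or single source buy-at-bulk. \emph{Algorithmica} 43, 2005.

\bibitem{GP12} A.~Goel and I.~Post. One tree suffices: a simultaneous $O(1)$-approximation for single-sink buy-at-bulk. \emph{Theory of Computing} 8, 2012.

\bibitem{GHR06} A.~Gupta, M.~Hajiaghayi and H.~R\"acke. Oblivious network design. \emph{SODA}, 2006.

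\bibitem{Haj26} M.~Hajiaghayi. Logarithmic embeddings into probabilistic spanning trees for distances and capacities. arXiv:2611.05189, 2026.

\bibitem{IW91} M.~Imase and B.~M.~Waxman. Dynamic Steiner tree problem. \emph{SIAM J. Discrete Math.} 4(3), 1991.

\bibitem{JLNRS05} L.~Jia, G.~Lin, G.~Noubir, R.~Rajaraman and R.~Sundaram. Universal approximations for TSP, Steiner tree, and set cover. \emph{STOC}, 2005.

\bibitem{KRY95} S.~Khuller, B.~Raghavachari and N.~Young. Balancing minimum spanning trees and shortest-path trees. \emph{Algorithmica} 14, 1995.

\bibitem{LS13} J.~R.~Lee and A.~Sidiropoulos. Pathwidth, trees, and random embeddings. \emph{Combinatorica} 33, 2013.

\bibitem{RS83} N.~Robertson and P.~D.~Seymour. Graph minors. I. Excluding a forest. \emph{J. Combin. Theory Ser. B} 35, 1983.

\bibitem{Tho04} M.~Thorup. Compact oracles for reachability and approximate distances in planar digraphs. \emph{J. ACM} 51(6), 2004.

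\end{thebibliography}
\end{document}
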